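\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\bg}{\bar g}
\newcommand{\bn}{\overline\nabla}
\newcommand{\U}{\Upsilon}
\newcommand{\hU}{\widehat\Upsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hop}{\vskip .2cm\noindent}

\newtheorem{enonce}{}[section]
\newtheorem{thm}{Theorem}
\newtheorem{cor}[enonce]{Corollary}
\newtheorem{prop}[enonce]{Proposition}
\newtheorem{lem}[enonce]{Lemma}
\newtheorem{defi}[enonce]{Definition}
\newtheorem{fact}[enonce]{Fact}
\newtheorem{example}[enonce]{Example}

\title{On the Yano--Obata conjecture for quaternionic, para-quaternionic
and para-K\"ahler metrics of any signature.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

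\begin{abstract}
We prove the analogue of the Yano--Obata conjecture for quaternionic K\"ahler
metrics of arbitrary signature, for para-quaternionic K\"ahler metrics and for
para-K\"ahler metrics. On a closed or complete manifold of one of these types,
every transformation preserving the underlying projective type structure is
affine, the only exception being the quaternionic projective space. Closed
manifolds are not assumed to be complete, and the transformations are not
assumed to be embedded in flows. More generally, we show that the structure
determines the Levi-Civita connection. Examples show that the hypotheses are
needed.
\end{abstract}

\section{Introduction.}
Two classical conjectures say that the transformations which preserve the
geodesics of a metric, in a suitable weak sense, also preserve its connection,
except on a model space. The projective Lichnerowicz--Obata conjecture concerns
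unparameterized geodesics, and its model is the round sphere. It was proved for
Riemannian metrics by Matveev \cite{Ma}. The Yano--Obata conjecture concerns
the $J$-planar curves of a K\"ahler metric, and its model is $\mathbb CP^n$. It
was proved for closed K\"ahler manifolds by Matveev and Rosemann \cite{MR}, for
complete ones by Calderbank, Eastwood, Matveev and Neusser \cite{CEMN}, and for
closed manifolds of any signature by Bolsinov, Matveev and Rosemann \cite{BMR}.

These two geometries are built on $\R$ and $\mathbb C$. There are three other
associative composition algebras over $\R$: the quaternions, the split
quaternions and the split complex numbers. They lead to quaternionic K\"ahler,
para-quaternionic K\"ahler and para-K\"ahler metrics. For \emph{positive
definite} quaternionic K\"ahler metrics, the corresponding rigidity theorems
are due to Alekseevsky and Marchiafava \cite{AM1,AM3}, see also LeBrun
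\cite{Le}. The projective geometry of para-K\"ahler metrics was recently
developed by Manno and Salis \cite{MS}, who give local normal forms in
dimension four. As far as we know, the global question was open for indefinite
quaternionic K\"ahler metrics and in both split geometries. In these cases the
Laplacian is not elliptic and a closed manifold may be incomplete.

The purpose of this article is to answer it in all three geometries. Manifolds
are smooth and connected, and metrics may have any signature.
\hop
{\bf Theorem \ref{quat}}
{\sl Let $g$ and $\bg$ be two quaternionic K\"ahler metrics for the same
quaternionic structure on a manifold $M$ of dimension $4n\geq 8$. Suppose that
their Levi-Civita connections are different. If $M$ is closed, or if both
metrics are geodesically complete, then $(M,cg)$ is isometric to $\HH P^n$ for
some constant $c\neq0$.}
\hop
In the split geometries there is no exception, and a hypothesis on one of the
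two metrics is enough. Equivalence of metrics is defined in Definition
\ref{equiv}. In the para-quaternionic case it only means that they are K\"ahler
for the same structure, and in the para-K\"ahler case it is the pc-projective
equivalence of \cite{MS}.
\hop
{\bf Theorem \ref{split}}
{\sl Let $(M,g)$ be a para-quaternionic K\"ahler manifold of dimension
$4n\geq8$ or a para-K\"ahler manifold of dimension $2n\geq4$. If $M$ is closed,
or if the lightlike geodesics of $g$ are complete, then every metric equivalent
to $g$ has the same Levi-Civita connection as $g$.}
\hop
The statements on transformation groups follow at once (Corollary
\ref{groups}).

In the two quaternionic geometries, a pair of equivalent metrics gives a
parallel symmetric $2$-tensor on a bundle which plays the role of the tangent
bundle of Swann's cone \cite{Sw}. We construct it in Section \ref{tensor}; its
connection is a version of the local twistor connection of Bailey and Eastwood
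\cite{BE}. In Section \ref{closed} we evaluate this tensor at the extrema of a
function. This argument comes from the proof by Matveev and Mounoud \cite{MM}
of the Gallot--Tanno theorem for closed pseudo-Riemannian manifolds; the
K\"ahler version of that theorem is in \cite{FR}. In Section \ref{complete} we
compare the affine parameters of common geodesics, as Kiosak and Matveev
\cite{KM} do for geodesically equivalent Einstein metrics. The last two
sections contain examples and applications.

\section{The parallel tensor associated with two equivalent metrics.}
\label{tensor}
\subsection{Link with an equation of Obata type.}
Let $\mathbb A$ be the algebra of quaternions $\HH$, of split quaternions
$\HH'$, or of split complex numbers $\mathbb C'$, and let $d=\dim\mathbb A$. We
say that $\mathbb A$ is \emph{split} if it is $\HH'$ or $\mathbb C'$. It has a
conjugation $q\mapsto\bar q$ and a non-degenerate scalar product
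$\langle p,q\rangle=\re(p\bar q)$. We write $|q|^2=\langle q,q\rangle$, which
takes both signs in the split case.

We consider a manifold $M$ of dimension $dn$, with $n\geq2$, and a bundle of
unital subalgebras $\A\subset\mathrm{End}(TM)$ with fibre $\mathbb A$, for
which each tangent space is a free module. When $\mathbb A=\mathbb C'$, we
assume that $\A$ is spanned by $\mathrm{Id}$ and a global involution. We denote
by $J_0=\mathrm{Id},J_1,\dots,J_{d-1}$ a local orthonormal basis of $\A$, and
put $\varepsilon_a=|J_a|^2=\pm1$. Thus $\bar J_a=-J_a$ for $a\geq1$.

A symmetric $2$-tensor $b$ is \emph{hermitian} if $b(qX,Y)=b(X,\bar qY)$ for
all $q\in\A$. For any symmetric $b$, the tensor
$$b^\sharp(X,Y)=\sum_a\varepsilon_a\,b(J_aX,J_aY)$$
is hermitian, and $b^\sharp=d\cdot b$ when $b$ is hermitian. For a covector
$\U$, we denote by $\hU:TM\to\A$ the unique map such that $\hU(qX)=q\hU(X)$ and
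$\re\,\hU=\U$. Explicitly,
$$\hU(X)=\sum_a\varepsilon_a\U(\bar J_aX)J_a,\qquad
\langle q,\hU(X)\rangle=\U(\bar qX).$$

\begin{defi}\label{equiv}
A metric is \emph{K\"ahler} for $\A$ if it is hermitian and its Levi-Civita
connection preserves $\A$. According to $\mathbb A$, it is then called
quaternionic K\"ahler, para-quaternionic K\"ahler or para-K\"ahler. Two
K\"ahler metrics $g$ and $\bg$, with Levi-Civita connections $\nabla$ and
$\bn$, are \emph{equivalent} if there is a $1$-form $\U$ such that
\begin{equation}\label{change}
\bn_XY-\nabla_XY=S_XY:=\hU(X)Y+\hU(Y)X .
\end{equation}
\end{defi}
We will use the following standard facts.
\begin{fact}[see \cite{AM2,AC}]\label{std}
If $d=4$, any two torsion-free connections preserving $\A$ are related by
(\ref{change}), so any two K\"ahler metrics are equivalent. Moreover a K\"ahler
metric is then Einstein; we write $\Ric=4(n+2)\kappa\,g$, with $\kappa$
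constant. For all three algebras, the Ricci tensor of a K\"ahler metric is
hermitian.
\end{fact}

Let $g$ be K\"ahler and let $\U=d\varphi$ be an exact form. We define $\bn$ by
(\ref{change}), and we put $\alpha=e^{-2\varphi}$ and
$$\Psi(Y,Z)=(\nabla_Y\U)(Z)-\re\big(\hU(Y)\hU(Z)\big).$$
Since $\re(yz)=2\,\re(y)\re(z)-\langle y,z\rangle$, we have
\begin{equation}\label{hess}
\nabla d\alpha\,(Y,Z)=2\alpha\big(\langle\hU(Y),\hU(Z)\rangle-\Psi(Y,Z)\big).
\end{equation}
The tensor $\langle\hU(\cdot),\hU(\cdot)\rangle$ is hermitian. Hence $\Psi$ is
hermitian if and only if the Hessian of $\alpha$ is.

\begin{lem}\label{ricci}
For any $1$-form $\U$ we have $\tr\,S_X=d(n+1)\U(X)$. If $\U$ is exact, the
Ricci tensors of $\nabla$ and $\bn$ satisfy
$$\overline{\Ric}-\Ric=-\big(d(n+1)-4\big)\Psi-2\Psi^\sharp .$$
\end{lem}
{\bf Proof.} Put $y=\hU(Y)$ and $z=\hU(Z)$. We write $S_Y=y+N_Y$, where
$N_YX=\hU(X)Y$. The trace of $y$ on $TM$ is $dn\,\re(y)$. The map $N_Y$ factors
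through $\A$, so it has the same trace as the endomorphism $p\mapsto py$ of
$\A$, namely $d\,\re(y)$. This proves the first assertion.

Let $b=\nabla\U$ and $c(Y,Z)=\re(yz)$, so that $\Psi=b-c$. Both tensors are
symmetric. The usual formula for a change of connection gives
$$(\overline{\Ric}-\Ric)(Y,Z)=\tr\big(X\mapsto(\nabla_XS)_YZ\big)
-d(n+1)\,b(Y,Z)+d(n+1)\,\U(S_YZ)-\tr(S_YS_Z).$$
As $\nabla$ preserves $\A$, the first term is
$$\sum_a\varepsilon_a\big(b(J_aZ,\bar J_aY)+b(J_aY,\bar J_aZ)\big)
=(4b-2b^\sharp)(Y,Z).$$
Next, $\U(S_YZ)=2c(Y,Z)$. Finally $\tr(yz)=dn\,c(Y,Z)$, and factoring through
$\A$ as above we find $\tr(N_YN_Z)=d\,c(Y,Z)$ and
$$\tr(yN_Z)=\tr(N_Yz)=\sum_a\varepsilon_a\re(\bar J_a\,yJ_az)
=(2c-c^\sharp)(Y,Z).$$
Thus $\tr(S_YS_Z)=\big((d(n+1)+4)c-2c^\sharp\big)(Y,Z)$. Adding the four terms
gives the formula. $\Box$

\begin{prop}\label{obata}
Let $g$ and $\bg$ be equivalent. Then $\U=d\varphi$, where
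$\mathrm{vol}_{\bg}=e^{d(n+1)\varphi}\mathrm{vol}_g$. The positive function
$\alpha=e^{-2\varphi}$ has a hermitian Hessian, and it is constant if and only
if $\bn=\nabla$. If $d=4$, we have moreover
$\Psi=\kappa g-\bar\kappa\bg$.
\end{prop}
{\bf Proof.} The density $\mathrm{vol}_{\bg}$ is $\bn$-parallel, so the trace
formula of Lemma \ref{ricci} gives $\U=d\varphi$. The tensors $\Ric$,
$\overline{\Ric}$ and $\Psi^\sharp$ are hermitian, and $d(n+1)-4\neq0$ because
$n\geq2$. By Lemma \ref{ricci}, $\Psi$ is hermitian, and so is
$\nabla d\alpha$. If $d=4$, the lemma now reads
$\overline{\Ric}-\Ric=-4(n+2)\Psi$. $\Box$

\subsection{The parallel tensor.}
In this subsection $d=4$. If $P$ is a symmetric $2$-tensor, we write
$P_X=P(X,\cdot)$. The pair $(\nabla,P)$ defines a connection on the bundle
$\A\oplus TM$ by
$$\D_X(q,Y)=\big(\nabla_Xq-\widehat{P_X}(Y),\ \nabla_XY+qX\big).$$
We take $P=\kappa g$. Given a positive function $\alpha=e^{-2\varphi}$, we
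denote by $\overline\D$ the connection defined in the same way by
$(\bn,\overline P)$, where $\overline P=\kappa g-\Psi$. We also put
$$\Phi(q,Y)=(q-\hU(Y),\,Y).$$
The algebra $\A$ acts on both summands of $\A\oplus TM$ on the left.

\begin{lem}\label{gauge}
For any section $s$ of $\A\oplus TM$, we have
$\overline\D_X(\Phi s)=\Phi(\D_Xs)+\hU(X)\,\Phi s$.
\end{lem}
{\bf Proof.} Let $s=(q,Y)$, $x=\hU(X)$ and $y=\hU(Y)$. The second components of
both sides are equal to $\nabla_XY+qX+xY$.

The map $N_X$ commutes with $\A$, so $\bn_Xp=\nabla_Xp+xp-px$ for any section
$p$ of $\A$. The map $Y\mapsto yx$ is $\A$-linear and its real part is
$c(X,Y)$. Hence $\widehat{\Psi_X}(Y)=\widehat{b_X}(Y)-yx$, with $b$ and $c$ as
in Lemma \ref{ricci}. Since $\nabla_Xy=\widehat{b_X}(Y)+\hU(\nabla_XY)$, the
first component of the left hand side is
$$\nabla_Xq-\widehat{P_X}(Y)-\hU(\nabla_XY)-qx+x(q-y).$$
This is also the first component of the right hand side. $\Box$
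\hop
With any function $\alpha$ we associate the quadratic form on $\A\oplus TM$
given by
\begin{equation}\label{T}
T_\alpha(q,Y)=\alpha|q|^2+d\alpha(\bar qY)+\tfrac12\nabla d\alpha\,(Y,Y)
+\kappa\alpha\,g(Y,Y).
\end{equation}
It depends linearly on $\alpha$. We put $h=T_1=|q|^2+\kappa g(Y,Y)$.

\begin{prop}\label{parallel}
Let $\alpha$ be a positive function with hermitian Hessian. Then $T_\alpha$ is
$\D$-parallel if and only if $\bn\,\overline P=0$. In particular:
\begin{enumerate}
\item $h$ is parallel;
\item if $\alpha$ comes from a metric $\bg$ equivalent to $g$, then $T_\alpha$
is parallel;
\item if $T_\alpha$ is parallel and non-degenerate, then $\overline P$ is a
K\"ahler metric for $\A$ whose Levi-Civita connection is $\bn$.
\end{enumerate}
\end{prop}
{\bf Proof.} Let $\bar h(q,Y)=|q|^2+\overline P(Y,Y)$. By (\ref{hess}) and the
relation $d\alpha=-2\alpha\U$, we have $T_\alpha=\alpha\,\Phi^*\bar h$.

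The tensor $\overline P$ is hermitian, so
$\langle q,\widehat{\overline P_X}(Y)\rangle=\overline P(qX,Y)$. It follows
that
$$(\overline\D_X\bar h)(q,Y)=(\bn_X\overline P)(Y,Y).$$
Viewing $\bar h$ as a bilinear form, we also have
$\bar h(xs,s)=\re(x)\,\bar h(s,s)$ for $x\in\A$. So when we differentiate
$\alpha\,\bar h(\Phi s,\Phi s)$, the last term of Lemma \ref{gauge} cancels the
derivative of $\alpha$. Therefore
$\D_XT_\alpha=\alpha\,\Phi^*(\overline\D_X\bar h)$, which proves the
equivalence.

The first point is the case $\alpha=1$. For the second one,
$\overline P=\bar\kappa\bg$ by Proposition \ref{obata}. For the third one,
$\overline P$ is non-degenerate, hermitian, and parallel for the torsion-free
connection $\bn$, which preserves $\A$. $\Box$

\section{Closed manifolds.}\label{closed}
The only deep result that we need belongs to the Riemannian theory.
\begin{fact}[\cite{AM1,Le}, see also \cite{KSW}]\label{eigen}
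On a closed Riemannian quaternionic K\"ahler manifold of dimension $4n\geq8$
with $\Ric=4(n+2)g$, the first non-zero eigenvalue of the Laplacian is at least
$8(n+1)$. Equality holds only for $\HH P^n$.
\end{fact}

\begin{prop}\label{closed4}
Suppose that $d=4$, that $M$ is closed, and that $T_\alpha$ is parallel for
some non-constant function $\alpha$. Then $\mathbb A=\HH$ and $(M,\kappa g)$ is
isometric to $\HH P^n$.
\end{prop}
{\bf Proof.} At a critical point $m$ of $\alpha$, formula (\ref{T}) gives
$$\big(T_\alpha-\alpha(m)h\big)(q,Y)=\tfrac12\nabla d\alpha\,(Y,Y).$$
Let $\alpha_-<\alpha_+$ be the extreme values of $\alpha$. The form
$T_\alpha-\alpha_-h$ is non-negative at a minimum of $\alpha$, and
$T_\alpha-\alpha_+h$ is non-positive at a maximum. Both forms are parallel, so
they keep these signs on all of $M$:
\begin{equation}\label{sandwich}
\alpha_-h\leq T_\alpha\leq\alpha_+h .
\end{equation}
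Hence $h\geq0$. This means that $\mathbb A=\HH$ and $\kappa g\geq0$.

If $\kappa=0$, then $h$ vanishes on $TM$, and (\ref{sandwich}) gives
$\nabla d\alpha=0$. As $d\alpha$ has a zero, $\alpha$ would be constant. So
$\kappa g$ is positive definite. Replacing $g$ by $\kappa g$ does not change
$\D$, $h$ or $T_\alpha$, and we may assume that $\kappa=1$. The trace of
$T_\alpha$ with respect to $h$ is constant, and by (\ref{T}) it is equal to
$$4(n+1)\alpha+\tfrac12\tr_g\nabla d\alpha .$$
Up to an additive constant, $\alpha$ is therefore an eigenfunction of the
Laplacian for the eigenvalue $8(n+1)$. We conclude by Fact \ref{eigen}. $\Box$
\hop
A para-K\"ahler metric need not be Einstein, so this case requires a separate
argument.
\begin{prop}\label{closed2}
On a closed para-K\"ahler manifold, a function with hermitian Hessian is
constant.
\end{prop}
{\bf Proof.} Let $\alpha$ be such a function and let $J\in\A$ be the involution
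defining the structure. The endomorphism $\nabla\,\mathrm{grad}\,\alpha$ is
self-adjoint and commutes with $J$, which is parallel and skew-adjoint. So
$K=J\,\mathrm{grad}\,\alpha$ is a Killing field.

If $Jv=\pm v$, then $\nabla d\alpha(v,v)=\pm\nabla d\alpha(Jv,v)=0$. At a
maximum $m$ of $\alpha$ the Hessian is semi-definite, so its kernel contains
the two eigenspaces of $J$. Hence it vanishes at $m$. Thus $K$ and $\nabla K$
vanish at $m$, and $K=0$. $\Box$

\section{Complete manifolds.}\label{complete}
In this section $g$ and $\bg$ are equivalent and $\alpha$ is given by
Proposition \ref{obata}.

\begin{prop}\label{compsplit}
If $\mathbb A$ is split and the lightlike geodesics of $g$ are complete, then
$\alpha$ is constant.
\end{prop}
{\bf Proof.} Let $m\in M$, and choose $J\in\A_m$ with $\bar J=-J$ and
$J^2=\mathrm{Id}$. Let $v$ be an eigenvector of $J$. It is lightlike, so the
geodesic $\gamma$ with $\gamma'(0)=v$ is defined on $\R$. The parallel
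transport of $J$ along $\gamma$ stays in $\A$ and has $\gamma'$ as an
eigenvector. As the Hessian of $\alpha$ is hermitian, we get
$(\alpha\circ\gamma)''=0$. A positive affine function on $\R$ is constant,
hence $d\alpha(v)=0$. The eigenvectors of $J$ span $T_mM$. $\Box$

\begin{prop}\label{compquat}
Suppose that $\mathbb A=\HH$, that $\alpha$ is not constant and that
$\kappa g$ is not positive definite. If $g$ is complete, then $\bg$ is not.
When $g$ is indefinite, it is enough that its lightlike geodesics be complete.
\end{prop}
{\bf Proof.} Let $m$ be a point where $d\alpha\neq0$. There is $v\in T_mM$ with
$\hU(v)\neq0$ and $k:=\kappa g(v,v)\leq0$. Indeed, if $g$ is definite the
second condition always holds, and if $g$ is indefinite we can take $v$
lightlike, since lightlike vectors span $T_mM$. Replacing $v$ by
$\hU(v)^{-1}v$, we may assume that $\hU(v)=1$. Let $\gamma:\R\to M$ be the
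geodesic of $g$ with $\gamma'(0)=v$, and write $\alpha(t)=\alpha(\gamma(t))$.
We have $\alpha'(0)\neq0$.

We first show that $\gamma$ is, up to parameterization, a geodesic of $\bg$.
Let $q$ be a parallel section of $\A$ along $\gamma$ with $\bar q=-q$. As the
Hessian of $\alpha$ is hermitian,
$$\frac{d}{dt}\,d\alpha(q\gamma')=\nabla d\alpha\,(\gamma',q\gamma')=0 .$$
Since $\hU(v)$ is real, $d\alpha(q\gamma')$ vanishes at $t=0$, and therefore
for all $t$. So $\hU(\gamma')$ stays real, equal to $-\alpha'/2\alpha$. By
(\ref{change}), $\bn_{\gamma'}(\alpha\gamma')=0$. Thus
$$\tau(t)=\int_0^t\frac{du}{\alpha(u)}$$
is an affine parameter for $\bg$ along $\gamma$.

Now consider the section $\sigma=(\mathrm{Id},0)$ along $\gamma$. We have
$\D_{\gamma'}\sigma=(0,\gamma')$ and
$\D_{\gamma'}\D_{\gamma'}\sigma=-k\sigma$. As $T_\alpha$ is parallel and
$\alpha=T_\alpha(\sigma)$, it follows that
$$\alpha'''+4k\alpha'=0 .$$
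The function $\alpha$ is positive on $\R$ and is not constant. If $k=0$, it is
therefore a polynomial of degree exactly $2$. If $k=-\omega^2<0$, it has the
form $a_0+a_+e^{2\omega t}+a_-e^{-2\omega t}$ with $a_\pm\geq0$ not both zero,
and up to reversing $\gamma$ we may assume that $a_+>0$. In both cases, when
$t\to+\infty$, the parameter $\tau(t)$ has a finite limit while
$\alpha(\gamma(t))\to+\infty$. So $\gamma(t)$ has no limit in $M$, and this
geodesic of $\bg$ is incomplete. $\Box$
\hop
We can now prove the two theorems stated in the introduction.

\begin{thm}\label{quat}
Let $g$ and $\bg$ be two quaternionic K\"ahler metrics for the same
quaternionic structure on a manifold $M$ of dimension $4n\geq 8$. Suppose that
their Levi-Civita connections are different. If $M$ is closed, or if both
metrics are geodesically complete, then $(M,cg)$ is isometric to $\HH P^n$ for
some constant $c\neq0$.
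\end{thm}
{\bf Proof.} By Fact \ref{std} and Propositions \ref{obata} and
\ref{parallel}, we have a non-constant function $\alpha$ such that $T_\alpha$
is parallel. If both metrics are complete, Proposition \ref{compquat} shows
that $\kappa g$ is positive definite. It is then a complete Riemannian Einstein
metric of positive scalar curvature, so $M$ is closed by Myers' theorem. In
both cases Proposition \ref{closed4} applies. $\Box$

\begin{thm}\label{split}
Let $(M,g)$ be a para-quaternionic K\"ahler manifold of dimension $4n\geq8$ or
a para-K\"ahler manifold of dimension $2n\geq4$. If $M$ is closed, or if the
lightlike geodesics of $g$ are complete, then every metric equivalent to $g$
has the same Levi-Civita connection as $g$.
\end{thm}
{\bf Proof.} By Proposition \ref{obata}, we have to show that $\alpha$ is
constant. If $M$ is closed, this follows from Propositions \ref{parallel} and
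\ref{closed4} when $d=4$, and from Proposition \ref{closed2} when $d=2$.
Otherwise it is Proposition \ref{compsplit}. $\Box$

\section{Examples.}
Both theorems are global. For para-K\"ahler metrics, many local
counterexamples are listed in \cite{MS}. Here are some for $d=4$.

\begin{example}
{\rm Let $g$ be a flat hermitian metric on $\mathbb A^n$, of any signature,
and let $\alpha(x)=1+g(x,x)$. Here $\kappa=0$ and
$$T_\alpha(q,Y)=|q|^2+g(Y+qx,Y+qx).$$
This form is non-degenerate. It is parallel, because the parallel sections are
those for which $q$ and $Y+qx$ are constant. By Proposition \ref{parallel},
each component of $\{\alpha>0\}$ carries a second K\"ahler metric, with a
different connection. If $g$ is positive definite, we recover the
Fubini--Study metric in an affine chart of $\HH P^n$.}
\end{example}

In contrast with Theorem \ref{split}, the completeness of one of the metrics is
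not enough in Theorem \ref{quat}, even outside the locally symmetric spaces. We
use metrics built from hyperk\"ahler manifolds, as in Fowdar \cite{Fo}.

\begin{example}
{\rm Let $(N,g_N)$ be a complete Riemannian hyperk\"ahler manifold of dimension
$4(n-1)$ whose K\"ahler forms $\omega_1,\omega_2,\omega_3$ are exact, for
instance the product of the Taub--NUT space with a flat space. On
$N\times\R^3$, choose connection forms $\theta_a$ with $d\theta_a=2\omega_a$.
On $M=\R\times N\times\R^3$ we put
$$\eta_a=e^{2t}\theta_a,\qquad g_0=dt^2+\sum_a\eta_a^2,\qquad
g=g_0+e^{2t}g_N .$$
This metric is complete. For $(a,b,c)$ a cyclic permutation of $(1,2,3)$, let
$$\Omega_a=e^{2t}\omega_a+dt\wedge\eta_a+\eta_b\wedge\eta_c
=\tfrac12d\eta_a+\eta_b\wedge\eta_c .$$
After changing the sign of all the $\omega_a$ if necessary, these forms define
an almost quaternionic hermitian structure. They satisfy
$d\Omega_a=2\Omega_b\wedge\eta_c-2\eta_b\wedge\Omega_c$. So they generate a
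differential ideal and $\sum\Omega_a\wedge\Omega_a$ is closed, which implies by
\cite{Sw} that $g$ is quaternionic K\"ahler. If $N$ is not flat, the curvature
of $g$ is unbounded as $t\to-\infty$, and $g$ is not locally symmetric.

We have $\nabla dt=e^{2t}g_N+2\sum\eta_a^2$. It follows that
$\Ric(\partial_t,\partial_t)=-4(n+2)$, that is $\kappa=-1$. For the function
$e^{2t}$ we find $\U=-dt$ and $\Psi=-g$, hence $\overline P=0$. By Proposition
\ref{parallel}, $T_{e^{2t}}$ is parallel, and so is
$T_{1+e^{2t}}=h+T_{e^{2t}}$. For $\alpha=1+e^{2t}$, formula (\ref{hess}) gives
$$-\overline P=\frac{g_0}{(1+e^{2t})^2}+\frac{e^{2t}}{1+e^{2t}}\,g_N .$$
This is a second Riemannian quaternionic K\"ahler metric on all of $M$, with a
different connection. As predicted by Theorem \ref{quat}, it is incomplete: the
curves $t\mapsto(t,x)$, $t\geq0$, have finite length.}
\end{example}

\section{Application to transformation groups.}
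Let $\mathrm{Proj}(M,g)$ be the group of diffeomorphisms $f$ which preserve
$\A$ and for which $f^*g$ is equivalent to $g$. If $d=4$, the second condition
is automatic, and this is the full automorphism group of the quaternionic or
para-quaternionic structure. If $d=2$, it is the group of pc-projective
transformations. For $\HH P^n$ it is $\mathrm{PGL}(n+1,\HH)$, whose
non-isometric elements are not affine.

\begin{cor}\label{groups}
Let $(M,g)$ be a closed or geodesically complete quaternionic K\"ahler,
para-quaternionic K\"ahler or para-K\"ahler manifold, with $n\geq2$. Suppose
that no constant multiple of $g$ makes it isometric to $\HH P^n$. Then every
element of $\mathrm{Proj}(M,g)$ is affine. If $d=4$ and the scalar curvature is
not zero, every element of $\mathrm{Proj}(M,g)$ is an isometry.
\end{cor}
{\bf Proof.} The metric $f^*g$ is complete when $g$ is, so we can apply
Theorems \ref{quat} and \ref{split} to $\bg=f^*g$. An affine map preserves the
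Ricci tensor, which is a non-zero constant multiple of $g$ in the last case.
$\Box$
\hop
We also obtain a theorem of Obata type, which contains Proposition
\ref{closed2}.

\begin{cor}
Let $(M,g)$ be a closed manifold of one of the three types, with $n\geq2$. If
it carries a non-constant function with hermitian Hessian, then $(M,cg)$ is
isometric to $\HH P^n$ for some $c\neq0$.
\end{cor}
{\bf Proof.} By Proposition \ref{closed2}, we have $d=4$. Let $Z$ be the
gradient of the function. The endomorphism $\nabla Z$ commutes with $\A$, so
$\mathcal L_Zq=\nabla_Zq$ for any section $q$ of $\A$. Hence the flow of $Z$
preserves $\A$. If the conclusion fails, this flow is affine by Corollary
\ref{groups}, and $\nabla_X\nabla Z=R(X,Z)$. The left hand side is self-adjoint
and the right hand side is skew-adjoint, so both vanish. The Hessian is then
parallel. It is non-negative at a minimum and non-positive at a maximum, so it
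is zero. Thus $Z$ is parallel and has a zero, and the function is constant, a
contradiction. $\Box$

\end{document}
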